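# On the Failure of Magnetic Inhibition in Periodic Domains: Nonlinear Instability of Every Uniform Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible magnetohydrodynamic (MHD) equations on the two- and three-dimensional torus near a uniform magnetic field. In the whole space this equilibrium is stable even without dissipation, by a theorem of Bardos–Sulem–Sulem. We prove that on the torus it is nonlinearly unstable for every direction of the field, including the Diophantine ones. For any large $s$ and any small $\sigma>0$, there are perturbations of size $\varepsilon$ in $H^s$ for which the smooth solution of the ideal equations reaches size $\varepsilon^{-1}$ in $H^\sigma$ within time $O(\varepsilon^{-2}|\ln\varepsilon|)$. The range $\sigma>0$ is optimal. The instability survives polynomially small dissipation. Hence, for any fixed viscosity and resistivity, a perturbation that is smaller than the field intensity by a power can become larger than it by a power. This disproves, in periodic domains, the stability part of an assertion proposed by Jiang–Jiang.

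**Keywords:** incompressible MHD fluids; Alfvén waves; nonlinear instability; growth of Sobolev norms; parametric resonance.

## 1. Introduction

We consider the incompressible MHD equations
$$
\begin{cases}
v_t+v\cdot\nabla v+\nabla p-\nu\Delta v=M\cdot\nabla M,\\
M_t+v\cdot\nabla M-\kappa\Delta M=M\cdot\nabla v,\\
\operatorname{div}v=\operatorname{div}M=0
\end{cases}\tag{1.1}
$$
on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d=2,3$. Here $v$ is the velocity, $M$ the magnetic field in velocity units, $p$ the total pressure, and $\nu,\kappa\ge0$ the viscosity and the resistivity. We perturb the equilibrium $(0,\bar M)$, where $\bar M=\varpi\omega$ has intensity $\varpi>0$ and direction $\omega$, $|\omega|=1$. All perturbations have zero mean, so they do not change the direction of the mean field.

Kraichnan [18] argued that a strong field weakens the nonlinear interaction. The resulting inhibition of large gradients was seen in periodic simulations [11]. In $\mathbb R^d$ with $\nu=\kappa=0$, Bardos–Sulem–Sulem [1] proved that localized perturbations which are small relative to $\varpi$ give global stable solutions. Sobolev versions and dissipative extensions are in [2, 3, 13, 20]. Large solutions under strong fields were also obtained by Zhang [22] for $\kappa=0$ in $\mathbb R^2$, and by Jiang–Ren–Zhou [16] for $\nu,\kappa>0$ in $\mathbb R^d$.

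Jiang–Jiang [15, Assertion 1.3] proposed the same principle for viscous non-resistive fluids: a global stable solution should exist whenever the ratio of the initial perturbation to $\varpi$ is small. They studied it on $\mathbb T^3$ under a Diophantine condition of the type introduced by Chen–Zhang–Zhou [5],
$$
|\xi\cdot\omega|\ge c|\xi|^{-\tau}\quad\text{for all }\xi\in\mathbb Z^d\setminus\{0\},\tag{1.2}
$$
and constructed global solutions when $\varpi$ is exponentially large in terms of the data. For $\nu=\kappa>0$, Xu–Zhang [21] obtained a threshold independent of $\nu$, but in boxes of side at least $e^{1/\nu}$. On a fixed torus, the following weak form of the principle was left open, for both ideal and dissipative fluids.

**Assertion 1.1.** *Given $\nu$, $\kappa$ and a suitable $\omega$, there are $s\ge\sigma>0$ and $c,C>0$ such that, for all large $\varpi$, every smooth solution with $\|(v^0,M^0-\bar M)\|_{H^s}\le c\varpi$ satisfies $\|(v,M-\bar M)(t)\|_{H^\sigma}\le C\varpi$ as long as it exists.*

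For $d=3$ and $\omega=e_3$ the ideal version fails for an elementary reason: every $x_3$-independent Euler flow solves (1.1) with $M=\bar M$. Under (1.2) there are no such flows, and there are no three-wave resonances between the two families of Alfvén waves. Nevertheless, we show that **Assertion 1.1 is false for every $\omega$ and all $\nu,\kappa\ge0$, in both dimensions**.

The mechanism is as follows. On a torus, two counter-propagating Alfvén waves of amplitude $\varepsilon$ never separate, and they modulate the field strength $\beta=|M|$. Consider a displacement $\alpha$ along the field that oscillates very rapidly across the field lines. In Lagrangian coordinates with $\bar M=e_1$ it obeys, to leading order,
$$
(\partial_t^2-\partial_1^2)\alpha=V\alpha,\qquad V=\beta^{-1}(\partial_t^2-\partial_1^2)\beta .\tag{1.3}
$$
For a suitable pair of waves, $V$ has size $\varepsilon^2$ and pumps (1.3) by parametric resonance. The growth rate is of order $\varepsilon^2$ and does not depend on the transverse frequency. Energy therefore passes directly to arbitrarily small scales.

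Equation (1.3) is a ballooning equation in the sense of [9, 10]. Four-wave interactions and parametric instabilities of Alfvén waves are familiar in physics [14, 19]. Rigorous work in other regimes includes forced travelling waves [7] and growth of the current near Couette flow [17]. Our conclusion resembles the theorem of Colliander–Keel–Staffilani–Takaoka–Tao [8] on the Schrödinger equation, but here the initial norm may be arbitrarily stronger than the final one. The proof uses three known ideas: Grenier's high-order approximate solutions [12], the correction of a phase by the mean flow, as in Cheverry [6], and a decreasing radius of analyticity, as in Chemin [4].

Section 2 contains the reformulation and the main results, Theorems 2.1 and 2.2. They are proved in Sections 3 and 4.

## 2. Main results

### 2.1. Reformulation in Lagrangian coordinates

Our solutions depend on two space variables. If $d=3$, we order the axes so that $(\omega_1,\omega_2)\neq0$. A planar solution $(v,M)$ with mean field $(\omega_1,\omega_2)$ then gives the solution $((v,0),(M,\omega_3))$. Moreover, the scaling
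$$
(v,M)\mapsto c\,(v,M)(x,ct)\tag{2.1}
$$
multiplies $\nu$, $\kappa$ and $\bar M$ by $c$. After a rotation we may thus take $\bar M=e_1$ on a flat two-torus $\mathbb T_\Gamma$, where $\Gamma\subset\mathbb R^2$ denotes the lattice of wave vectors. We write
$$
\nabla^\perp=(-\partial_2,\partial_1),\quad\{f_1,f_2\}=\nabla^\perp f_1\cdot\nabla f_2,\quad\partial_\pm=\partial_t\pm\partial_1,\quad\Box=\partial_+\partial_- .
$$

Let $\zeta=y+\eta(y,t)$, where $\eta$ is periodic with zero mean, $|\nabla\eta|\le1/2$ and $\det\nabla\zeta=1$. This will be the flow map of a reference wave. Put $\mathcal A=(\nabla\zeta)^{-\mathrm T}$ and $g=\mathcal A^{\mathrm T}\mathcal A$. A subscript $\mathcal A$ marks an Eulerian operator written in the variable $y$. With summation over $i$,
$$
\operatorname{curl}_{\mathcal A}X=\{X_i,\zeta_i\},\qquad\Delta_{\mathcal A}f=\operatorname{div}(g\nabla f)=\{\{f,\zeta_i\},\zeta_i\}.
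$$
Given periodic functions $\psi_\pm$, define $v$ and $M$ by
$$
(v\pm M)\circ\zeta=\partial_\pm\zeta+\nabla\zeta\,\nabla^\perp\psi_\pm .\tag{2.2}
$$
Then $v$ and $M-e_1$ are divergence-free and have zero mean. The operators $\partial_t+(v\pm M)\cdot\nabla$ and the curls of $v\pm M$ become
$$
D_\pm=\partial_\pm+\{\psi_\pm,\cdot\},\qquad W_\pm=\Omega_\pm+\Delta_{\mathcal A}\psi_\pm,\qquad\text{where }\Omega_\pm=\{\partial_\pm\zeta_i,\zeta_i\}.
$$
Also $M=-\nabla^\perp(F\circ\zeta^{-1})$ with $F=y_2-(\psi_+-\psi_-)/2$. Set
$$
\begin{aligned}
E_1&=-2D_\pm F+2\kappa\Delta_{\mathcal A}F=\partial_-\psi_+-\partial_+\psi_--\{\psi_+,\psi_-\}+2\kappa\Delta_{\mathcal A}F,\\
E_2&=D_-W_++D_+W_--\nu\Delta_{\mathcal A}(W_++W_-).
\end{aligned}\tag{2.3}
$$
By the flux and vorticity formulations, $(v,M)$ solves (1.1) with the forces
$$
\tfrac12\nabla^\perp\Delta^{-1}(E_2\circ\zeta^{-1})\quad\text{and}\quad\tfrac12\nabla^\perp(E_1\circ\zeta^{-1})\tag{2.4}
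$$
in the first and second equations. When $\psi_\pm=0$ and $\nu=0$, $E_2$ reduces to
$$
R:=\partial_-\Omega_++\partial_+\Omega_-=2\{\Box\zeta_i,\zeta_i\}.\tag{2.5}
$$

### 2.2. Notations

(1) We write $\|\cdot\|_r=\|\cdot\|_{H^r}$ and $k\wedge l=k_1l_2-k_2l_1$. Constants may depend on $\omega,\sigma,s$, but never on $\varepsilon,\nu,\kappa$. The parameter $\varepsilon$ is always sufficiently small.

(2) We put $L=|\ln\varepsilon|^2$. The symbol $O_*(X)$ means $O(L^CX)$ for some $C$, and $O(\varepsilon^\infty)$ means $O(\varepsilon^j)$ for every $j$.

(3) A *profile* is a function of $\theta\in(\mathbb R/2\pi\mathbb Z)^3$ and possibly of $t$. Its mean is $\langle f\rangle$ and its mean in $\theta_3$ is $\bar f$. We put $\tilde f=f-\bar f$ and $f'=\partial_{\theta_3}f$.

(4) With $|\xi|=|\xi_1|+|\xi_2|+|\xi_3|$, we use the algebra norms
$$
|f|_r=\sum_{\xi\in\mathbb Z^3}e^{r|\xi|}|\hat f(\xi)|.
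$$
The projection onto $0<|\xi|\le L$ is $P$. For $r_1<r$, derivatives are bounded from $|\cdot|_r$ to $|\cdot|_{r_1}$, and
$$
|f-\langle f\rangle-Pf|_{r_1}=O(\varepsilon^\infty)|f|_r.\tag{2.6}
$$

(5) On profiles independent of $\theta_3$, $\Pi$ is the projection onto the axes $\xi_1\xi_2=0$, $\xi\ne0$, and $\mathbb V$ is the real range of $P$. Finally,
$$
\mathbb H=\operatorname{span}\{\cos\theta_1,\sin\theta_1,\cos\theta_2,\sin\theta_2\}.
$$

### 2.3. Instability of uniform magnetic fields

**Theorem 2.1.** *Let $d\in\{2,3\}$, let $\omega\in\mathbb R^d$ be any unit vector, let $\sigma\in(0,1]$, and let $s\ge1$ be an integer. There are $C,\varepsilon_0>0$ with the following property. If*
$$
0<\varepsilon\le\varepsilon_0,\qquad0\le\nu,\kappa\le\varepsilon^{360/\sigma},
$$
*then (1.1) has a smooth solution on $\mathbb T^d\times[0,T]$, with $T\le C\varepsilon^{-2}|\ln\varepsilon|$, such that $v$ and $M-\omega$ have zero mean and*
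$$
\|(v^0,M^0-\omega)\|_s+\sup_{0\le t\le T}\|(v,M-\omega)(t)\|_{L^\infty}\le C\varepsilon,\tag{2.7}
$$
$$
\min\{\|v(T)\|_\sigma,\ \|M(T)-\omega\|_\sigma\}\ge\varepsilon^{-1}.\tag{2.8}
$$

**Remark 2.1.** The ideal case $\nu=\kappa=0$ is included. The energy law gives stability for $\sigma=0$, so the condition $\sigma>0$ is sharp. For $\sigma=1$, the vorticity and the current both become arbitrarily large in $L^2$.

The proof has four steps.

1. We construct a travelling wave made of two interacting Alfvén waves, up to an error $O(\varepsilon^\infty)$.
2. We show that (1.3) has a growing mode on this wave. The question reduces to a $4\times4$ determinant.
3. We place the mode at a transverse frequency $N\ge\varepsilon^{-40/\sigma}$ and follow it until its amplitude is $\varepsilon^{20}$. Its gradient is then very large, so Sobolev perturbation theory does not apply. We use the mean magnetic flux as the fast phase, which removes all positive powers of $N$ from the ideal equations, and we work with analytic profiles.
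4. The remaining error is $e^{-cN}$, which is small enough for an ordinary energy estimate.

The main estimate in Step 3 is Lemma 3.5. It shows that the linearized flow grows at a rate $O(\varepsilon^2)$, uniformly in $N$, although its coefficients have size $\varepsilon$.

### 2.4. Failure of inhibition under strong fields

**Theorem 2.2.** *Let $d,\omega,\sigma,s$ be as in Theorem 2.1, and fix any $\nu,\kappa\ge0$. For every sufficiently large $\varpi$, (1.1) has a smooth solution on $\mathbb T^d\times[0,T]$, with $T\le\varpi^{-1/2}$, such that $v$ and $M-\varpi\omega$ have zero mean and*
$$
\|(v^0,M^0-\varpi\omega)\|_s\le\varpi^{1-\sigma/400},\qquad
\min\{\|v(T)\|_\sigma,\|M(T)-\varpi\omega\|_\sigma\}\ge\varpi^{1+\sigma/400}.
$$
*If $\omega$ satisfies (1.2), the data can be chosen so that $M^0\circ\zeta^0=\varpi\partial_\omega\zeta^0$ for a smooth volume-preserving diffeomorphism $\zeta^0$ with $\|\zeta^0-y\|_s\le\varpi^{-\sigma/400}$.*

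**Remark 2.2.** The last property is the frozen condition of [15]. Thus Assertion 1.1 fails in the precise setting of that paper. The exponent does not depend on $s$, so no finite amount of regularity raises the stability threshold to $\varpi^{1-o(1)}$.

**Remark 2.3.** We do not prove blow-up, and we do not settle global existence for these data when $\nu\kappa=0$. The numbers $360$ and $400$ have not been optimized.

## 3. Proof of Theorem 2.1

We work in the setting of Subsection 2.1, where now $\nu,\kappa\lesssim\varepsilon^{360/\sigma}$. In Subsections 3.1 and 3.2 all profiles are independent of $\theta_3$.

### 3.1. A travelling wave

Let $k,l\in\mathbb R^2$ be linearly independent, with $k_1,l_1>0$. Define
$$
Q(j,m)=|jk+ml|^2|jk-ml|^2,\qquad
(\gamma_1,\gamma_2)=-\frac{8(k\wedge l)^4\,k\cdot l}{Q(1,1)}\Big(\frac{l_1}{|k|^2},\frac{k_1}{|l|^2}\Big).
$$
We evaluate profiles at
$$
\theta_1=k\cdot y+(k_1+\varepsilon^2\gamma_1)t,\qquad\theta_2=l\cdot y-(l_1+\varepsilon^2\gamma_2)t.
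$$
On profiles, $\nabla=k\partial_{\theta_1}+l\partial_{\theta_2}$, and $\partial_\pm$ acts on the mode $\xi$ as $\partial_t+i\tau_\pm(\xi)$, where
$$
\tau_+=2k_1\xi_1+\varepsilon^2(\gamma_1\xi_1-\gamma_2\xi_2),\qquad
\tau_-=-2l_1\xi_2+\varepsilon^2(\gamma_1\xi_1-\gamma_2\xi_2).\tag{3.1}
$$
Let $\Box_z$ be $\Box$ with this $\partial_t$ replaced by $z$, and put $\Box^\circ=-4k_1l_1\partial_{\theta_1}\partial_{\theta_2}$. For $z=\varepsilon^2\Lambda$ with $0\le\Lambda\le L$ we have, on $\mathbb V$,
$$
\Box_z=\Box^\circ+O_*(\varepsilon^2),\qquad\Box_z\Pi=\varepsilon^2\mathcal D(\Lambda)\Pi+O_*(\varepsilon^4),\tag{3.2}
$$
where
$$
\mathcal D(\Lambda)=2k_1\partial_{\theta_1}(\Lambda+\gamma_1\partial_{\theta_1})-2l_1\partial_{\theta_2}(\Lambda-\gamma_2\partial_{\theta_2}).
$$

The following quantities will appear as leading terms. Let $w_1=2\cos\theta_1+2\cos\theta_2$, and set
$$
q_2(w)=-\Delta^{-1}\det\nabla^2w,\qquad\mathcal C(w)=\Delta^{-1}\{\partial_i\Box^\circ q_2(w),(\nabla^\perp w)_i\},
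$$
$$
V_0=\Box^\circ\big(\partial_1^2q_2(w_1)+\tfrac12(\partial_1^2w_1)^2\big),\qquad S=-4k_1^2k_2\sin\theta_1+4l_1^2l_2\sin\theta_2 .
$$
Let $\mathcal W_1$ be the derivative of $\mathcal C$ at $w_1$, and let $\mathcal W_2\alpha=-V_0\alpha+S\langle S\alpha\rangle$. On the range of $\Pi$ define
$$
\mathcal R_i(\Lambda)=\mathcal D(\Lambda)+\Pi\mathcal W_i\Pi,\qquad i=1,2.
$$

**Lemma 3.1.** *One can choose $k,l\in\Gamma$ so that the following hold in each norm $|\cdot|_r$.*

1. *$\mathcal D(0)w_1+\Pi\mathcal C(w_1)=0$, and $\mathcal R_1(0)$ has a bounded inverse on even functions.*
2. *$\|\mathcal R_1(\Lambda)^{-1}\|\lesssim1+\Lambda^{-2}$ for $\Lambda>0$.*
3. *$\mathcal R_2(\Lambda)$ preserves $\mathbb H$ and equals $\mathcal D(\Lambda)$ on the higher harmonics. The quartic $\det\mathcal R_2(\Lambda)|_{\mathbb H}$ has four simple real roots, and the largest one, $\Lambda_*$, is positive.*

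**Proof.** For $w=\sum_{j\ne0}(A_je^{ij\theta_1}+B_je^{ij\theta_2})$ we have
$$
q_2(w)=(k\wedge l)^2\sum_{j,m}\frac{j^2m^2A_jB_m}{|jk+ml|^2}e^{i(j\theta_1+m\theta_2)}.
$$
On wave vectors $K_1,K_2$, the bilinear form $\{\partial_if,(\nabla^\perp w)_i\}$ has the symbol $-(K_1\wedge K_2)^2$. Hence the coefficient of $e^{ij\theta_1}$ in $\mathcal C(w)$ is
$$
\frac{4k_1l_1(k\wedge l)^4}{|k|^2}j^3A_j\sum_{m\neq0}\frac{m^5B_mB_{-m}}{|jk+ml|^2}
=2k_1\gamma_1j^4A_j\sum_{m>0}\frac{Q(1,1)}{Q(j,m)}m^6B_mB_{-m}.
$$
On the other axis, $(k,A,\gamma_1)$ and $(l,B,\gamma_2)$ are exchanged. This proves the identity in (1).

For $|j|\ge2$, it follows that $\mathcal R_1(\Lambda)$ multiplies $e^{ij\theta_1}$ by
$$
2ik_1j\Lambda-2k_1\gamma_1j^2\,\frac{(j^2-1)(j^2|k|^4-|l|^4)}{Q(j,1)},
$$
and similarly on the other axis. On $\mathbb H$ it sends $(A_{\pm1},B_{\pm1})$ to
$$
\big(\pm2ik_1\Lambda A_{\pm1}+2k_1\gamma_1(B_1+B_{-1}),\ \mp2il_1\Lambda B_{\pm1}+2l_1\gamma_2(A_1+A_{-1})\big).
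$$
For $\Lambda>0$, one inverts this map by solving first for $A_1+A_{-1}$ and $B_1+B_{-1}$. Thus (1) and (2) hold whenever
$$
k\cdot l\ne0,\qquad1/2<|k|^2/|l|^2<2.\tag{3.3}
$$

The first claim in (3) holds because $S\in\mathbb H$ and $V_0$ contains only the modes $(\pm1,\pm1)$. Now take $k=(1,\frac12)$ and $l=(1,-\frac12)$, which satisfy (3.3). Then $\gamma_1=\gamma_2=-6/5$ and
$$
q_2(w_1)=\tfrac12\cos(\theta_1+\theta_2)+2\cos(\theta_1-\theta_2),\quad V_0=-8\cos(\theta_1-\theta_2),\quad S=-2(\sin\theta_1+\sin\theta_2).
$$
In the basis listed in Subsection 2.2,
$$
\tfrac12\mathcal R_2(\Lambda)|_{\mathbb H}=
\begin{pmatrix}6/5&\Lambda&2&0\\-\Lambda&11/5&0&3\\2&0&6/5&-\Lambda\\0&3&\Lambda&11/5\end{pmatrix}.
$$
Restricting to the invariant planes $(X_1,X_2,\pm X_1,\mp X_2)$ gives the determinant
$$
(\Lambda^2-64/25)(\Lambda^2-104/25).
$$

Conditions (3) and (3.3) are open in $(k,l)$. They are also invariant under $(k,l)\mapsto(ck,cl)$ for $c>0$, which replaces $\mathcal R_2(\Lambda)$ by $c^6\mathcal R_2(c^{-5}\Lambda)$. Since $c^{-1}\Gamma$ becomes dense as $c\to\infty$, they hold for some $k,l\in\Gamma$. $\square$

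We fix such $k$ and $l$ from now on.

**Lemma 3.2.** *There is a real, time-independent profile $\eta$ with zero mean and $\det(I+\nabla\eta)=1$ such that*
$$
|\eta|_9\lesssim\varepsilon,\qquad|(I-\Pi)\eta|_9\lesssim\varepsilon^2,\qquad|R|_8=O(\varepsilon^\infty).\tag{3.4}
$$
*Moreover, $\beta=|\partial_1\zeta|$ satisfies, in $|\cdot|_8$,*
$$
V:=\beta^{-1}\Box_0\beta=\varepsilon^2V_0+O_*(\varepsilon^3),\qquad S_\varepsilon:=(\partial_++\partial_-)\beta=\varepsilon S+O_*(\varepsilon^2).\tag{3.5}
$$

**Proof.** Let $0\le r\le9$, and let $w\in\mathbb V$ satisfy $|w|_r\le L^{-7}$. For $\eta=\nabla^\perp w+\nabla q$, the constraint reads $\Delta q=-\det\nabla\eta$. Its right side has zero mean. In the algebra with weight $(1+|\xi|)^4e^{r|\xi|}$, $\nabla^2w$ has norm $O(L^{-1})$. We can therefore solve for $\nabla^2q$ by contraction. This defines an analytic map $w\mapsto\eta(w)$ with $q=q_2(w)+O_*(|w|_r^3)$.

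By (2.5),
$$
R/2=(\Delta+\mathcal T)\Box_0w+\{\Box_0\partial_iq,\eta_i\},\qquad\mathcal Tf:=\{(\nabla^\perp f)_i,\eta_i\}.
$$
If $w$ is even in $\theta$, so is $R$. Take $w=\varepsilon(w_1+u)$, with $u\in\mathbb V$ even and $|u|_9\le1$. Then $\mathcal T=O_*(\varepsilon)$ on $\mathbb V$. After applying $(\Delta+P\mathcal T)^{-1}$ and using (3.2), the equation $PR=0$ becomes
$$
\mathcal D(0)\Pi(w_1+u)+\Pi P\mathcal C(w_1+u)=O_*(\varepsilon),\qquad\Box^\circ(I-\Pi)u=O_*(\varepsilon^2).
$$
The bounds on the right also hold for the derivatives in $u$.

By Lemma 3.1(1), the left sides vanish at $u=0$. Their derivative there is block triangular, with inverse $O_*(1)$. Their second derivative is $O_*(1)$. The contraction principle gives a solution with $u=O_*(\varepsilon)$ and $(I-\Pi)u=O_*(\varepsilon^2)$. Consequently,
$$
\Box_0w=O_*(\varepsilon^3),\qquad q=\varepsilon^2q_2(w_1)+O_*(\varepsilon^3).\tag{3.6}
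$$
The first two bounds in (3.4) follow. The third follows from (2.6), since $PR=0$, $\langle R\rangle=0$ and $|R|_9\le1$.

Finally, $\beta=1+\partial_1\eta_1+\frac12(\partial_1\eta_2)^2+O(\varepsilon^3)$ in $|\cdot|_{17/2}$, where $\partial_1\eta_1=-\partial_1\partial_2w+\partial_1^2q$. Together with (3.1) and (3.6), this gives (3.5). $\square$

### 3.2. The growing mode and approximate inverses

In this subsection $\partial_t$ is replaced by a real number $z$. If $\psi_\pm=\partial_\pm\phi$, the linear part of $E_1$ vanishes in the ideal case. The linear part of $E_2$ is
$$
\mathcal L_z\phi=\sum_\pm\big(\partial_\mp\Delta_{\mathcal A}\partial_\pm\phi+\{\partial_\mp\phi,\Omega_\pm\}\big).
$$
Since $g_{22}=\beta^2$, fast oscillations in $y_2$ lead to the ballooning operator
$$
\mathcal B_z\phi=\frac12\sum_\pm\partial_\mp(\beta^2\partial_\pm\phi)=\beta(\Box_z-V)(\beta\phi).
$$

**Lemma 3.3.** *Put $\lambda_0=\varepsilon^{9/4}$.*

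1. *There are a real number $\lambda=\varepsilon^2(\Lambda_*+O(\varepsilon^{1/2}))$ and a real profile $\phi_*$ such that, for $z=\lambda$,*
$$
|\mathcal B_\lambda\phi_*|_3=O(\varepsilon^\infty),\qquad|\partial_\pm\phi_*-H_\pm|_4=O_*(\varepsilon).
$$
*Here $H_+(\theta_1),H_-(\theta_2)\in\mathbb H$ and $\langle H_+^2+H_-^2\rangle=1$.*
2. *If $\lambda+\lambda_0\le z\le L\varepsilon^2$, there is a real linear map $f\mapsto\phi$ with*
$$
|(\phi,\nabla\phi)|_4\le\varepsilon^{-5}|f|_4,\qquad|\mathcal B_z\phi-f|_3=O(\varepsilon^\infty)|f|_4.
$$
3. *If $\lambda_0\le z\le L\varepsilon^2$, the same holds for $\mathcal L_z$ on profiles with zero mean.*

**Proof.** Both equations will be reduced to operators on $\mathbb V$ of the form
$$
\Box_z+\varepsilon^2P\mathcal W_i+O_*(\varepsilon^3),\qquad z=\varepsilon^2\Lambda.\tag{3.7}
$$
By (3.2), the block of (3.7) on the range of $I-\Pi$ has a bounded inverse. The off-diagonal blocks are $O_*(\varepsilon^2)$. The Schur complement on the range of $\Pi$ is therefore $\varepsilon^2(\mathcal R_i(\Lambda)+O_*(\varepsilon))$. In particular,
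$$
\|\mathcal R_i(\Lambda)^{-1}\|\lesssim\varepsilon^{-1/2}\quad\Longrightarrow\quad\text{(3.7) has an inverse of size }O_*(\varepsilon^{-5/2}).\tag{3.8}
$$

*Reduction of $\mathcal B_z$.* Let $z\gtrsim\varepsilon^2$. Write $\phi=\mu/z+\alpha/\beta$ with $\mu\in\mathbb R$ and $\alpha\in\mathbb V$. The operator $\Box_0-V$ is symmetric and annihilates $\beta$. Hence
$$
\beta^{-1}\mathcal B_z\phi=(\Box_z-V)\alpha+\mu(z\beta+S_\varepsilon),\qquad
\langle\mathcal B_z\phi\rangle=z\big(\mu\langle\beta^2\rangle+\langle(z\beta-S_\varepsilon)\alpha\rangle\big).
$$
Let $\mathfrak r=\beta^{-1}(\mathcal B_z\phi-f)$. We impose $\langle\beta\mathfrak r\rangle=0$ and $P\mathfrak r=0$. The first condition gives
$$
\mu=\langle\beta^2\rangle^{-1}\big(\langle(S_\varepsilon-z\beta)\alpha\rangle+\langle f\rangle/z\big).
$$
By (3.5), the second is then an equation for $\alpha$. Its operator has the form (3.7) with $i=2$, and its right side is $O(\varepsilon^{-1})|f|_4$.

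Once both conditions hold, (2.6) gives $|\mathfrak r-\langle\mathfrak r\rangle|_3=O(\varepsilon^\infty)|\mathfrak r|_4$. The constant $\langle\mathfrak r\rangle$ obeys the same bound, because $\langle\beta\mathfrak r\rangle=0$.

*Proof of (1).* Take $f=0$ and $\Lambda$ near $\Lambda_*$. We may also eliminate the higher harmonics, where $\mathcal D(\Lambda)$ has a bounded inverse. What remains is a real matrix $\mathcal R_2(\Lambda)|_{\mathbb H}+O_*(\varepsilon)$, continuous in $\Lambda$. Its determinant changes sign between $\Lambda_*-\varepsilon^{1/2}$ and $\Lambda_*+\varepsilon^{1/2}$.

At a zero we obtain a null vector $\alpha=\alpha_0+O_*(\varepsilon)$, with $\alpha_0\in\mathbb H$ of size one and $\mu=O(\varepsilon)$. Since $\partial_\pm\phi=\mu+\partial_\pm(\alpha/\beta)$, we obtain (1), after normalization, with $H_+=2k_1\partial_{\theta_1}\alpha_0$ and $H_-=-2l_1\partial_{\theta_2}\alpha_0$.

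*Proof of (2).* Here $\Lambda\ge\Lambda_*+\varepsilon^{1/4}/2$, so (3.8) applies by Lemma 3.1(3). Relative to $|f|_4$ we get $\alpha=O_*(\varepsilon^{-7/2})$, $\mu=O_*(\varepsilon^{-5/2})$ and $(\phi,\nabla\phi)=O_*(\varepsilon^{-9/2})$.

*Proof of (3).* For $u\in\mathbb V$, let $\dot\eta=\nabla^\perp u+\nabla\dot q$ be the derivative of $\eta(w)$ in the direction $u$, at the $w$ found in Lemma 3.2. The field $X=(\nabla\zeta)^{-1}\dot\eta$ is divergence-free, by the linearized constraint. Also $\langle X\rangle=\langle\dot\eta\rangle-\langle X\cdot\nabla\eta\rangle=0$. Hence $X=\nabla^\perp\phi$ with $\langle\phi\rangle=0$, that is, $\dot\eta=\{\phi,\zeta\}$.

Now vary $\zeta$ in the direction $e^{zt}\dot\eta$. By Jacobi's identity, $\Omega_\pm$ varies by $e^{zt}(\Delta_{\mathcal A}\partial_\pm\phi+\{\phi,\Omega_\pm\})$. Differentiating both expressions in (2.5), we find
$$
\tfrac12\big(\mathcal L_z\phi+\{\phi,R\}\big)=(\Delta+\mathcal T)\Box_zu+\{\Box_z\partial_i\dot q,\eta_i\}+\{\Box_0\eta_i,\dot\eta_i\}.
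$$
Apply $(\Delta+P\mathcal T)^{-1}P$ to the right side. By (3.6), the result is an operator of the form (3.7) with $i=1$, acting on $u$.

Since $\Lambda\ge\varepsilon^{1/4}$, Lemma 3.1(2) and (3.8) let us solve $P(\mathcal L_z\phi+\{\phi,R\}-f)=0$, with $|\nabla\phi|_4=O_*(\varepsilon^{-5/2})|f|_4$. The expression in parentheses has zero mean. The error bound follows from (2.6) and (3.4). $\square$

### 3.3. The profile equations

Set
$$
a=\varepsilon^{20},\qquad b=\varepsilon^{40/\sigma}.
$$
By Minkowski's theorem, $\Gamma$ contains a nonzero vector whose first component is $O(b^2)$ and whose second component has modulus at most $b^{-2}$. The second component is then bounded away from zero. A suitable integer multiple $n=(\delta,N)\in\Gamma$ satisfies
$$
|\delta|\lesssim b,\qquad b^{-1}\le N\le b^{-2},\qquad\text{and so}\quad(\nu+\kappa)N^4\lesssim b.\tag{3.9}
$$
No arithmetic property of $\omega$ is needed here. Put
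$$
h=1/N,\qquad T=s\lambda^{-1}\ln N\lesssim\varepsilon^{-2}|\ln\varepsilon|.
$$
We construct the solution on $[-T,0]$.

We look for $\psi_\pm=\bar\psi_\pm+h\Psi_\pm$, with $\langle\bar\psi_\pm\rangle=0$ and $\bar\Psi_\pm=0$. The third phase is
$$
\theta_3=\delta y_1+N\Phi=n\cdot y+N\varphi,\qquad\Phi=y_2+\varphi,\qquad\varphi=(\bar\psi_--\bar\psi_+)/2 .\tag{3.10}
$$
Thus $\Phi$ is the mean part of the flux function $F$.

We extend $\nabla$ and $\partial_\pm$ to all profiles by adding $\delta e_1\partial_{\theta_3}$ and $\pm\delta\partial_{\theta_3}$ respectively. Accordingly, we add $\pm\delta\xi_3$ to $\tau_\pm$. The bracket $\{\cdot,\cdot\}$ of profiles refers to this $\nabla$. The true gradient of an evaluated profile is $N\nabla_h$, and the true bracket is $N[\cdot,\cdot]$, where
$$
\nabla_h=h\nabla+\nabla\Phi\,\partial_{\theta_3},\qquad[f_1,f_2]=h\{f_1,f_2\}+f_1'\{\Phi,f_2\}-f_2'\{\Phi,f_1\}.
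$$
The two components of $\nabla_h$ are commuting, skew-symmetric derivations. The vorticities are
$$
W_\pm=\bar W_\pm+N\Theta_\pm,\qquad\bar W_\pm=\Omega_\pm+\operatorname{div}(g\nabla\bar\psi_\pm),\qquad\Theta_\pm=\nabla_h\cdot(g\nabla_h\Psi_\pm).
$$
The true transport operators are $D_\pm=\partial_\pm+\{\bar\psi_\pm,\cdot\}+\mathfrak e_0\partial_{\theta_3}+[\Psi_\pm,\cdot]$. For both signs,
$$
\mathfrak e_0=N(\partial_\pm\varphi+\{\bar\psi_\pm,\Phi\})=-\tfrac N2\big(\partial_-\bar\psi_+-\partial_+\bar\psi_--\{\bar\psi_+,\bar\psi_-\}\big).
$$

The factor $N$ in $\mathfrak e_0$ can be removed by using the mean induction equation. To do so, put
$$
\mathfrak e=-\tfrac12\overline{[\Psi_+,\Psi_-]}+N\kappa\operatorname{div}(g\nabla\Phi),\qquad D^*_\pm=\partial_\pm+\{\bar\psi_\pm,\cdot\}+\mathfrak e\,\partial_{\theta_3},
$$
and replace $\mathfrak e_0\partial_{\theta_3}$ by $\mathfrak e\,\partial_{\theta_3}$ in (2.3). This gives
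$$
\begin{aligned}
E_1^*={}&\partial_-\bar\psi_+-\partial_+\bar\psi_--\{\bar\psi_+,\bar\psi_-\}+h\big(D_-^*\Psi_+-D_+^*\Psi_--[\Psi_+,\Psi_-]\big)\\
&+\kappa\big(2\operatorname{div}(g\nabla\Phi)-N\Theta_++N\Theta_-\big),\\
E_2^*={}&\sum_\pm\big(D^*_\mp W_\pm+[\Psi_\mp,W_\pm]-\nu N^2\nabla_h\cdot(g\nabla_hW_\pm)\big).
\end{aligned}
$$
Both have zero mean, and $\overline{E_1^*}=2h(\mathfrak e-\mathfrak e_0)$. Therefore
$$
E_1=E_1^*-\tfrac12\overline{E_1^*}\,(\Psi_+-\Psi_-)',\qquad E_2=E_2^*-\tfrac12N^2\,\overline{E_1^*}\,(\Theta_++\Theta_-)'.\tag{3.11}
$$
So it suffices to make $E_1^*$ and $E_2^*$ small.

We normalize the unknown and the equations by
$$
U_\pm=|\nabla|\bar\psi_\pm+\Psi_\pm'',\qquad
\mathbf E(U)=\Big(|\nabla|\overline{E_1^*}+N(E_1^*)'',\ \ |\nabla|^{-1}\overline{E_2^*}+h\widetilde{E_2^*}\Big),
$$
and write
$$
\mathbf E(U)=(0,|\nabla|^{-1}R)+\mathbf LU+\mathbf N(U)+\mathbf V(U).
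$$
Here $\mathbf V$ collects all terms containing $\nu$ or $\kappa$, $\mathbf L$ is linear, and $\mathbf N$ is at least quadratic.

Let $\mathbb B=\{\xi\in\mathbb Z^3:0<|\xi|\le c_0N\}$, where $c_0>0$ is so small that $|\xi_1k+\xi_2l|\le N/2$ on $\mathbb B$. Let $P_{\mathbb B}$ be the corresponding projection, and put $\partial U=(|\xi|U,\partial_tU)$. Besides $|\cdot|_r$ we use two more algebra norms:
$$
|||f|||=\sum_\xi\sup_{-T\le t\le0}e^{(1-t/T)|\xi|}|\hat f(\xi,t)|,\qquad
\Big|\sum_ze^{z\,\cdot}f_z\Big|_{(t)}=\sum_ze^{zt}|f_z|_4 .
$$
The second one is defined on finite sums of real exponentials in time.

**Lemma 3.4.** *The map $\mathbf L+\mathbf N$ is the sum of a fixed number of multilinear forms $\mathcal M$, with coefficients independent of $t$ and $\theta_3$. For arguments with spectrum in $\mathbb B$,*
$$
\|\mathcal M(U^1,\dots,U^m)\|\lesssim\prod_{i=1}^m\|\partial U^i\|.
$$
*Here $\|\cdot\|$ is $|\cdot|_r$ with $0\le r\le4$, $|||\cdot|||$, or $|\cdot|_{(t)}$. In the norm $|||\cdot|||$, a weight depending on $t$ may be attached to the left side and to any one factor. The same holds for $\mathbf V$, with $m\ge0$ and an additional factor $b$.*

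**Proof.** First let $\nu=\kappa=0$. Say that an expression has *order 0* if it is built from $U$ by products, by multiplication by derivatives of $\zeta$, and by uniformly bounded Fourier multipliers. Say that it has *order 1* if $\partial U$ is allowed in place of $U$. Expressions of order 1 satisfy the stated bounds.

By Leibniz's rule, $\nabla$, $\partial_{\theta_3}$ and $\partial_\pm$ map order 0 to order 1. The operator $h\nabla$ preserves each order, because it is bounded on $\mathbb B$.

The quantities $\nabla\bar\psi_\pm$, $\nabla\Phi$, $\Psi_\pm$, $\Psi_\pm'$ and $\Psi_\pm''$ have order 0. Hence so do $\nabla_h\Psi_\pm$ and $\Theta_\pm$. It follows that
$$
\bar W_\pm,\quad[\Psi_+,\Psi_-],\quad[\Psi_+,\Psi_-]'',\quad\mathfrak e,\quad D^*_\mp\Psi_\pm'',\quad D^*_\mp\Theta_\pm,\quad[\Psi_\mp,\Theta_\pm],\quad h[\Psi_\mp,\bar W_\pm]
$$
have order 1. This settles the first component of $\mathbf E$, as well as
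$$
h\widetilde{E_2^*}=\sum_\pm\big(D_\mp^*\Theta_\pm+h[\Psi_\mp,\bar W_\pm]+\widetilde{[\Psi_\mp,\Theta_\pm]}\big).
$$

For $\overline{E_2^*}=\overline{E_2}$ we polarize the identity $Z\cdot\nabla\operatorname{curl}Z=\operatorname{curl}\operatorname{div}(Z\otimes Z)$, which holds for divergence-free planar fields. It remains valid for the commuting derivations $N\nabla_h$. Moreover $\overline{N\nabla_hf}=\nabla\bar f$. With $Z_\pm=\nabla\zeta(\nabla^\perp\bar\psi_\pm+\nabla_h^\perp\Psi_\pm)$, which has order 0, we obtain
$$
\overline{E_2^*}=R+\sum_\pm\big(\partial_\mp\operatorname{div}(g\nabla\bar\psi_\pm)+\{\bar\psi_\mp,\Omega_\pm\}\big)+\operatorname{curl}_{\mathcal A}\operatorname{div}_{\mathcal A}\overline{(Z_+\otimes Z_-+Z_-\otimes Z_+)}.
$$
Each term after $R$ is the divergence of an expression of order 1, as required.

Finally, each $\nabla_h$ costs at most $O(N)$ on $\mathbb B$. The terms of $\mathbf V$ are therefore bounded by $(\nu+\kappa)N^4$ times expressions of order 1. We conclude by (3.9). $\square$

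### 3.4. A linear estimate uniform in the frequency

**Lemma 3.5.** *There is $c_1\ge1$ such that the following holds with $\rho=c_1\varepsilon^2$. Let $f$ be continuous on $[-T,0]$, with spectrum in $\mathbb B$. Then the problem $P_{\mathbb B}\mathbf LY=f$, $Y=P_{\mathbb B}Y$, $Y(-T)=0$ has a unique solution, and*
$$
|||e^{-\rho t}\partial Y|||\le\varepsilon^{-10}|||e^{-\rho t}f|||.
$$

**Proof.** *Step 1: matrix form.* The linear part of $(E_1^*,E_2^*)$ for $\nu=\kappa=0$ is that of (2.3), where the true gradient has the symbol $iK(\xi)$, $K(\xi)=\xi_1k+\xi_2l+\xi_3n$. On $\mathbb B$ we have $|K|\approx N|\xi_3|$ if $\xi_3\ne0$.

Take $u_\pm=|K|\hat\psi_\pm$ as unknowns. Multiply the two equations by $|K|$ and $-|K|^{-1}$ respectively. These normalizations differ from those of $U$ and $\mathbf E$ by diagonal factors, all of modulus comparable to $1+|\xi_3|$. The system is diagonal in $\xi_3$, so this changes the estimates only by constants. The system becomes
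$$
\partial_-u_+-\partial_+u_-=f_1,\qquad\partial_-\mathsf Gu_++\partial_+\mathsf Gu_-+\mathsf H_-u_++\mathsf H_+u_-=f_2 .\tag{3.12}
$$
For $j=(j_1,j_2,0)$ and $\check K=K(\xi+j)$, the entries are
$$
\mathsf G(\xi+j,\xi)=\frac{\check K\cdot\hat g(j)K}{|\check K||K|},\qquad
\mathsf H_\pm(\xi+j,\xi)=\frac{K\wedge\check K}{|\check K||K|}\hat\Omega_\pm(j).
$$
We use the algebra norm $\|\mathsf A\|=\sum_je^{5|j|}\sup_\xi|\mathsf A(\xi+j,\xi)|$. By (3.4), $\mathsf G-I$, $\mathsf H_\pm$ and the commutators of $\mathsf G$ with $\partial_\pm$ are $O(\varepsilon)$. Thus (3.12) is a system of ordinary differential equations,
$$
\partial_\mp u_\pm=(\mathsf K_1u+\mathsf K_2f)_\pm,\qquad\|\mathsf K_1\|+\|\mathsf K_2\|\lesssim1.\tag{3.13}
$$

*Step 2: the resolvent.* Let $\operatorname{Re}z\ge\rho$, and replace $\partial_\pm$ by $p_\pm=z+i\tau_\pm(\xi)$. Write $u_-=p_-\phi$ and $u_+=p_+\phi+p_-^{-1}f_1$. Then (3.12) is equivalent to
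$$
\mathsf L\phi=f_2-(p_-\mathsf G+\mathsf H_-)p_-^{-1}f_1,\qquad
\mathsf L=p_-\mathsf Gp_++p_+\mathsf Gp_-+\mathsf H_-p_++\mathsf H_+p_- .
$$
The matrix acting on $f_1$ has norm $O(\rho^{-1})$.

Put $\mathsf w=|p_+p_-|^{1/2}$, $\check p_\pm=p_\pm(\xi+j)$ and $r_\pm=1+|\tau_\pm(j)|/\rho$. Since $|p_\pm|\ge\rho$ and $\check p_\pm-p_\pm=i\tau_\pm(j)$,
$$
r_\pm^{-1}\le|\check p_\pm/p_\pm|\le r_\pm,\qquad|p_\pm\check p_\pm|\ge\rho^2r_\pm/3.\tag{3.14}
$$
For $j\neq0$ we have $|\tau_+(j)|+|\tau_-(j)|\gtrsim1$. By (2.5), $\hat R=i(\tau_-\hat\Omega_++\tau_+\hat\Omega_-)$. These two facts give
$$
|\hat\Omega_\pm(j)|\lesssim|\tau_\pm(j)|(|\hat\Omega_+|+|\hat\Omega_-|)+|\hat R|\le\rho\,r_\pm\,\mathfrak a(j),\tag{3.15}
$$
where $\mathfrak a=|\widehat{g-I}|+|\hat\Omega_+|+|\hat\Omega_-|+|\hat R|/\rho$.

By (3.14) and (3.15), the $(\xi+j,\xi)$ entry of $\mathsf w^{-1}(\mathsf L-2p_+p_-)\mathsf w^{-1}$ is at most
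$$
2|\widehat{g-I}|(r_+r_-)^{1/2}+\sum_\pm|\hat\Omega_\pm|\,r_\mp^{1/2}|p_\pm\check p_\pm|^{-1/2}\lesssim\mathfrak a(j)(r_+r_-)^{1/2}.
$$
Always $r_\pm\lesssim(1+|j|)/\rho$. If $j$ lies on an axis, then one of $\tau_\pm(j)$ is $O(\varepsilon^2|j|)$, so $r_+r_-\lesssim(1+|j|)^2/\rho$. By (3.4), the sum of $e^{8|j|}\mathfrak a(j)$ is $O(\varepsilon)$ on the axes and $O(\varepsilon^2)$ off them. Hence
$$
\|\mathsf w^{-1}(\mathsf L-2p_+p_-)\mathsf w^{-1}\|\le C(\varepsilon\rho^{-1/2}+\varepsilon^2\rho^{-1})\le1,
$$
provided $c_1$ is large. A Neumann series gives $\mathsf L^{-1}=\mathsf w^{-1}\mathsf T\mathsf w^{-1}$ with $\|\mathsf T\|\le1$.

Thus (3.13) has no eigenvalue with $\operatorname{Re}z\ge\rho$. By (3.14) again, the $(\xi+j,\xi)$ entry of the map $f\mapsto u$ is
$$
O\big(\rho^{-2}e^{-4|j|}(|\check p_+|^{-1}+|\check p_-|^{-1})\big).\tag{3.16}
$$

*Step 3: the time domain.* Write $u(t)=\int_{-T}^t\mathsf S(t-t_1)f(t_1)\,dt_1$. The Laplace transform of $\mathsf S$ obeys (3.16). By Plancherel's theorem,
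$$
\|e^{-\rho t}\mathsf S(t)(\xi+j,\xi)\|_{L^2(0,\infty)}\lesssim\rho^{-5/2}e^{-4|j|}.
$$
Insert this in Duhamel's formula for (3.13), whose free flow is diagonal and unitary. The Cauchy–Schwarz inequality gives
$$
|\mathsf S(t)(\xi+j,\xi)|\lesssim\rho^{-3}e^{\rho t}e^{-4|j|}.
$$
For $-T\le t_1\le t\le0$,
$$
e^{(1-t/T)|\xi+j|}\le e^{-(t-t_1)|\xi+j|/T}\,e^{2|j|}\,e^{(1-t_1/T)|\xi|},\qquad
\int_{-T}^t|\xi+j|e^{-(t-t_1)|\xi+j|/T}dt_1\le T.
$$
Summing over $\xi$ and $j$, we bound the norm of $e^{-\rho t}|\xi|Y$ by $C\rho^{-3}T\,|||e^{-\rho t}f|||$. Equation (3.13) gives the same bound for $e^{-\rho t}\partial_tY$. Since $\rho^{-3}T=O_*(\varepsilon^{-8})$, the lemma follows. $\square$

### 3.5. Construction of the profile

**Lemma 3.6.** *There is a real profile $U^{\mathrm a}=PU^{\mathrm a}$ on $[-T,0]$ such that*
$$
|||\partial U^{\mathrm a}|||\lesssim a,\qquad|||e^{-\rho t}\mathbf E(U^{\mathrm a})|||\le a^2,\tag{3.17}
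$$
$$
|\widetilde{U^{\mathrm a}}(-T)|_4\lesssim aN^{-s},\qquad|U^{\mathrm a}_\pm(0)-aH_\pm\sin\theta_3|_4=o(a).\tag{3.18}
$$

**Proof.** *Step 1: the principal operator.* Define $\mathbf L^0\bar U=\mathbf L\bar U$ and
$$
\mathbf L^0\tilde U=\big(\partial_-\tilde U_+-\partial_+\tilde U_-,\ \partial_-(\beta^2\tilde U_+)+\partial_+(\beta^2\tilde U_-)\big),
$$
where $\delta$ is set to zero in $\partial_\pm$. By (3.9) and $g_{22}=\beta^2$, we have $\mathbf L-\mathbf L^0=O_*(b)$ on profiles $e^{zt}Pf$ with $0\le z\le1$.

Consider a source $e^{zt}f$ with zero mean, where
$$
\lambda_0\le z\le L\varepsilon^2,\qquad\tilde f=0\ \text{ unless }z\ge\lambda+\lambda_0.\tag{3.19}
$$
We define an approximate inverse $\mathbf G$ of $\mathbf L^0$ as follows. First replace $f$ by $Pf$.

- On each nonzero harmonic in $\theta_3$, put $U_-=\partial_-\phi$ and $U_+=\partial_+\phi+\partial_-^{-1}f_1$. Apply Lemma 3.3(2) to $2\mathcal B_z\phi=f_2-\partial_-(\beta^2\partial_-^{-1}f_1)$.
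- On the zero harmonic, put $u=\partial_-^{-1}|\nabla|^{-1}f_1$, $\bar\psi_-=\partial_-\phi$ and $\bar\psi_+=\partial_+\phi+u$. Apply Lemma 3.3(3) to $\mathcal L_z\phi=|\nabla|f_2-\partial_-\Delta_{\mathcal A}u-\{u,\Omega_-\}$.

Finally apply $P$ to the result. The norm of $\partial_-^{-1}$ is at most $\lambda_0^{-1}$. Hence, for finite sums $f$ of such sources,
$$
|\mathbf Gf|_{(t)}\le\varepsilon^{-10}|f|_{(t)},\qquad|(\mathbf L^0\mathbf Gf-f)(t)|_3=O(\varepsilon^\infty)|f|_{(t)}.\tag{3.20}
$$

*Step 2: iteration.* Let $J$ be a large integer, independent of $\varepsilon$. With $\partial_\pm\phi_*$ as in Lemma 3.3(1), put
$$
U^*_\pm=ae^{\lambda t}P\big((\partial_\pm\phi_*)\sin\theta_3\big),\qquad\chi(t)=1-(1-e^{\lambda_0t})^J,
$$
$$
\mathbf Q(U)=\mathbf N(U)+\chi\big((\mathbf L-\mathbf L^0)U+\mathbf V(U)\big).
$$
The factor $\chi$ raises every exponent by at least $\lambda_0$, and so avoids resonances. It is nevertheless close to one on $[-T,0]$:
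$$
|1-\chi|\le(\lambda_0T)^J\le\varepsilon^{J/5}.
$$
Define $U^0=0$ and $U^{i+1}=U^*-\mathbf G\mathbf Q(U^i)$ for $0\le i<J$.

We check that this is well defined. By induction, $U^i$ is a finite sum of exponentials. All its exponents are at least $\lambda_0$, and those of $\widetilde{U^i}$ are at least $\lambda$. An oscillating term of $\mathbf Q(U^i)$ contains an oscillating factor, and also a second factor or $\chi$. Its exponent is thus at least $\lambda+\lambda_0$. All exponents are at most $C(J)\varepsilon^2$. Hence (3.19) holds at every step.

Let $\varrho(t)=ae^{\lambda t}+\varepsilon^{-11}b$, so that $\varrho\le2a$ for $t\le0$. On a ball $|U|_{(t)}\le C\varrho$, Lemma 3.4 shows that $\mathbf Q$ has size $O_*(\varrho^2+b)$ and Lipschitz constant $O_*(\varrho)$. By (3.20) and induction, for $1\le i\le J$,
$$
|U^i-U^*|_{(t)}=o(\varrho),\qquad|U^i-U^{i-1}|_{(t)}\le(\varepsilon^{-11}\varrho)^i.
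$$

*Step 3: conclusion.* Take $U^{\mathrm a}=U^J$. Then $|\widetilde{U^{\mathrm a}}(t)|_4\le e^{\lambda t}|U^{\mathrm a}|_{(0)}$ for $t\le0$, and $e^{-\lambda T}=N^{-s}$. Together with Lemma 3.3(1), this proves (3.18).

By (3.4), (3.20) and Lemma 3.3(1), we have in $|\cdot|_3$
$$
\mathbf E(U^J)=\mathbf Q(U^J)-\mathbf Q(U^{J-1})+(1-\chi)\big((\mathbf L-\mathbf L^0)U^J+\mathbf V(U^J)\big)+O(\varepsilon^\infty).
$$
Since $\varepsilon^{-11}\varrho\le\varepsilon^9e^{\lambda t}+\varepsilon^{18}$, it follows that
$$
|\mathbf E(U^{\mathrm a})(t)|_3\le C(J)\big(\varepsilon^{9J}e^{J\lambda t}+\varepsilon^{J/5}\big).
$$
Also $e^{\rho T}=N^{s\rho/\lambda}\le\varepsilon^{-c_2}$, with $c_2$ independent of $J$. Choose $J\ge\max\{2c_1/\Lambda_*,\,5(c_2+41)\}$. Since $|||f|||\lesssim\sup_t|f(t)|_3$, we obtain (3.17). $\square$

**Proposition 3.1.** *There is a real profile $U=U^{\mathrm a}+Y$ with spectrum in $\mathbb B$ such that $Y(-T)=0$, $|||\partial Y|||\le\varepsilon a$, and*
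$$
\sup_{-T\le t\le0}|\mathbf E(U)(t)|_{1/2}\lesssim e^{-c_0N/2}.\tag{3.21}
$$

**Proof.** We solve $P_{\mathbb B}\mathbf E(U^{\mathrm a}+Y)=0$, that is,
$$
P_{\mathbb B}\mathbf LY=-P_{\mathbb B}\big(\mathbf E(U^{\mathrm a})+(\mathbf N+\mathbf V)(U^{\mathrm a}+Y)-(\mathbf N+\mathbf V)(U^{\mathrm a})\big).
$$
We work with real $Y$ of class $C^1$ in time, in the ball $|||e^{-\rho t}\partial Y|||\le\varepsilon a$. Note that $e^{-\rho t}\ge1$.

By Lemmas 3.4–3.6, the associated map has Lipschitz constant $O(\varepsilon^{-10}a)$. It sends $0$ to an element of norm at most $\varepsilon^{-10}a^2=\varepsilon^{10}a$. It is therefore a contraction of the ball.

At the fixed point, $\mathbf E(U)$ has spectrum in $|\xi|>c_0N$. Lemma 3.4 gives $|\mathbf E(U)|_1\lesssim1$, and (3.21) follows. $\square$

### 3.6. Completion of the proof

Evaluate the profiles of Proposition 3.1 at the three phases. The resulting functions are periodic, because $k,l,n\in\Gamma$. Formula (2.2) defines fields $(v^{\mathrm a},M^{\mathrm a})$ with
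$$
(v^{\mathrm a}\pm M^{\mathrm a})\circ\zeta=\pm e_1+\partial_\pm\eta+\nabla\zeta\,\nabla^\perp\bar\psi_\pm+\nabla\zeta\,\nabla_h^\perp\Psi_\pm .\tag{3.22}
$$
The second and third terms are $O(\varepsilon)$ in every $C^j$. The last one is $O(aN^j)$ in $C^j$. At $t=-T$ it is $O(a)$ in $C^s$, by (3.18). Hence
$$
\|(v^{\mathrm a},M^{\mathrm a}-e_1)(-T)\|_s\lesssim\varepsilon,\qquad\|(v^{\mathrm a},M^{\mathrm a}-e_1)(t)\|_{C^j}\lesssim\varepsilon+aN^j.\tag{3.23}
$$
Undoing the normalization and differentiating the phases cost only fixed powers of $N$. By (3.11) and (3.21), the forces (2.4) are therefore at most $e^{-c_0N/3}$ in $H^3$.

*The exact solution.* Let $(v,M)$ solve (1.1) with the same data as $(v^{\mathrm a},M^{\mathrm a})$ at $t=-T$. By the classical energy method, it exists and is smooth as long as its $H^3$ norm stays bounded. Put
$$
\mathcal E(t)^2=\sum_{j=0}^3h^{2j}\|\nabla^j(v-v^{\mathrm a},M-M^{\mathrm a})\|_0^2 .
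$$
We estimate the difference in the variables $v\pm M$. The top-order transport terms and the pressure cancel, and the dissipative terms have a favourable sign. The remaining linear terms have coefficients
$$
h^{j-1}\|\nabla^j(v^{\mathrm a},M^{\mathrm a})\|_{L^\infty}\lesssim1+aN,\qquad1\le j\le4.
$$
Thus
$$
\frac{d\mathcal E}{dt}\lesssim(1+aN+N^6\mathcal E)\,\mathcal E+e^{-c_0N/3},\qquad\mathcal E(-T)=0.
$$
Since $T\le\varepsilon^{-3}$, we have $(1+aN)T=o(N)$. Gronwall's lemma and a continuity argument show that $(v,M)$ is smooth on $[-T,0]$, and that
$$
\sup_{-T\le t\le0}\|(v-v^{\mathrm a},M-M^{\mathrm a})\|_3\le e^{-c_0N/4}.\tag{3.24}
$$
After a shift of time, (3.23) and (3.24) give (2.7).

*The lower bound.* We work at $t=0$. Let $u$ be either $v$ or $M-e_1$, and correspondingly let $H=(H_+\pm H_-)/2$. In both cases $\langle H^2\rangle=1/4$. By (3.18), Proposition 3.1, (3.22) and (3.24),
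$$
u=u_1+aX+u_2,\qquad X=(H\cos\theta_3\,e_1)\circ\zeta^{-1},\qquad\|u_1\|_1\lesssim\varepsilon,\qquad\|u_2\|_0=o(a).
$$
We have $\partial_{y_2}\theta_3=N(1+\partial_2\varphi)$, with $\varphi=O(a)$ in $C^2$. One integration by parts in $y_2$ gives
$$
\|X\|_{-1}\lesssim h,\qquad\|X\|_0^2=|\mathbb T_\Gamma|/8+O(h).
$$
Since $h\le a^2$, it follows that $\int u\cdot X\,dx\gtrsim a$. By interpolation, $\|X\|_{-\sigma}\lesssim h^\sigma$. Therefore
$$
\|u\|_\sigma\gtrsim aN^\sigma\ge ab^{-\sigma}=\varepsilon^{-20}.
$$
Undoing the normalizations of Subsection 2.1 changes only the constants. This proves (2.8), and with it Theorem 2.1. $\square$

## 4. Proof of Theorem 2.2

Put $\varepsilon=\varpi^{-\sigma/380}$. For large $\varpi$,
$$
(\nu+\kappa)/\varpi\le\varpi^{-18/19}=\varepsilon^{360/\sigma}.
$$
Apply Theorem 2.1 with the coefficients $\nu/\varpi$ and $\kappa/\varpi$, and with an index $s_1\ge s$. Then apply (2.1) with $c=\varpi$. We obtain a solution with coefficients $\nu,\kappa$ and mean field $\varpi\omega$. For large $\varpi$:

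- the initial perturbation is at most $C\varpi\varepsilon\le\varpi^{1-\sigma/400}$ in $H^s$;
- both final $H^\sigma$ norms are at least $\varpi/\varepsilon\ge\varpi^{1+\sigma/400}$;
- the elapsed time is at most $\varpi^{-1}\varepsilon^{-3}\le\varpi^{-1/2}$.

It remains to verify the frozen condition under (1.2). If $d=3$, then $(\omega_1,\omega_2)$ also satisfies (1.2), and we may take $\zeta^0_3=y_3$. So it suffices to treat the normalized planar problem.

Write $M^0=-\nabla^\perp F^0$, where $F^0-x_2$ is periodic with zero mean. The map $x\mapsto\hat x=(x_1,F^0)$ is a diffeomorphism of $\mathbb T_\Gamma$ with Jacobian $M_1^0$. It turns $M^0\cdot\nabla$ into $M_1^0\partial_{\hat x_1}$.

The function $1/M_1^0-1$ has zero mean in $\hat x$. By (1.2), the equation $\partial_{\hat x_1}G=1/M_1^0-1$ has a smooth periodic solution with zero mean, at the cost of a fixed number of derivatives. The map $\Xi=(x_1+G,F^0)$ then satisfies
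$$
M^0\cdot\nabla\Xi=e_1,\qquad\det\nabla\Xi=M^0\cdot\nabla\Xi_1=1.
$$
Hence $\zeta^0=\Xi^{-1}$ preserves volume, and $M^0\circ\zeta^0=\partial_1\zeta^0$. If $s_1$ is large enough, then $\|\zeta^0-y\|_s\le C\varepsilon\le\varpi^{-\sigma/400}$. This proves Theorem 2.2. $\square$
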